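\documentclass[a4paper,10pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\lam}{\mathrm{lam}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\nl}{\mathrm{nl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{The exact relaxation of single-slip strain-gradient plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

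\maketitle

\begin{abstract}
We determine the relaxation of the geometrically linear single-slip energy of strain-gradient plasticity at every integrable plastic distortion, for any bounded open specimen, any finite family of slip systems and any hardening exponent $p\geq1$. No regularity of the slip patches is assumed. The relaxation is obtained by convexifying the plastic energy while the active slip plane at each point is held fixed. It can be non-local, and it can lie strictly below the laminated energy of Anguige and Dondl, which we identify as the relaxation of a different dislocation penalty. The relaxed Dirichlet problem has a solution for $p>1$, but need not have an integrable one for $p=1$. We also find the relaxation in the geometrically nonlinear case, for elastic energies of $q$-growth, when $1/p+1/q<1$ and either $q\leq p$ or the deformation lies in $W^{1,q}$.
\end{abstract}

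\section{Introduction}\label{sec:intro}

When a metal crystal deforms plastically, glide on one slip system obstructs glide on the others. Ortiz and Repetto \cite{OR} showed that this latent hardening makes the incremental energy non-convex, and used the non-convexity to explain the lamellar dislocation structures seen in experiments. In the limit of infinite latent hardening, only one system may be active at each point. Conti and Ortiz \cite{CO} showed that, in the geometrically linear setting, this constraint disappears under relaxation if dislocations cost nothing, and they studied the scaling laws which arise when dislocations carry a line energy.

With a line energy, the constraint relaxes only in part. Anguige and Dondl \cite{AD} observed that Burgers vectors belonging to the same slip plane can still be mixed, in layers parallel to that plane. Their main theorem \cite[Theorem 4.1]{AD} bounds the energy which can be reached in single slip by an explicit \emph{laminated energy} $E_\rel$. It assumes that the specimen is Lipschitz, and that the slip patches are domains whose topological and reduced boundaries agree up to an $\mathcal H^2$-null set. They asked for the envelope itself on general domains, and for the existence of minimisers \cite[Remark 4.2]{AD}.

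Anguige, Dondl and Kru\v{z}\'{\i}k \cite{ADK} later proved that, for $L^p$-hardening with $p>1$, the condition that only one slip \emph{plane} be active survives weak limits. They deduced existence for a class of single-plane energies whose plastic part is lower semicontinuous, extending work of Mielke and M\"uller \cite{MM} in the nonlinear case. The envelope was not determined there. For $p=1$ it was taken to be, ``morally'', $E_\rel$, with the same hypothesis on the patches, and for $p>1$ upper and lower bounds were proposed. In this article we compute the envelope, and we show that it is not $E_\rel$.

The model is as follows. Let $\Omega\subset\R^3$ be bounded and open, and let $m_1,\dots,m_M$ be pairwise non-parallel unit slip normals. The plane $m_j^\perp$ contains pairwise non-parallel unit Burgers vectors $b_{ij}$, $i=1,\dots,N_j$, and we put $K_j=\bigcup_i\R b_{ij}$. The relaxed-slip and single-slip conditions on a plastic distortion $\beta\in L^1(\Omega;\R^{3\times3})$ are
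\begin{description}
\item[(RSC)] $\beta=\sum_j s_j\otimes m_j$ with $s_j\in m_j^\perp$, and at a.e.\ point at most one $s_j$ is non-zero;
\item[(SSC)] (RSC) holds, and $s_j\in K_j$ a.e.\ for every $j$.
\end{description}
Under either condition, $\beta$ determines the $s_j$. Given $j$, we write $x=(t,x')$ with $t=x\cdot m_j$ and $x'\in m_j^\perp$. The slices of $\Omega$ are denoted by $\Omega_t\subset m_j^\perp$, and derivatives in $x'$ by $D'$ or $\nabla'$. Dislocations are measured, separately for each slip plane, by
\begin{equation}
V_j(f)=\int_\R|D'f(t,\cdot)|(\Omega_t)\dd t,
\end{equation}
where the total variation is taken in the open slice and matrices carry the Euclidean norm. If $V_j(f)$ is finite, then $V_j(f;\cdot)$ denotes the corresponding measure on $\Omega$. For $u\in W^{1,1}(\Omega;\R^3)$, the energy is
\begin{equation}\label{E}
E(u,\beta)=\int_\Omega|(\nabla u-\beta)_\sym|^2\dd x+P(\beta),\qquad
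P(\beta)=\begin{cases}\sum_jP_j(s_j)&\text{if (SSC) holds},\\+\infty&\text{otherwise},\end{cases}
\end{equation}
where
\[
P_j(s)=\sigma V_j(s)+\tau\int_\Omega|s|^p\dd x .
\]
Here $\sigma>0$, $\tau\geq0$ and $1\leq p<\infty$, and we agree that $p=1$ whenever $\tau=0$. We write $\beta_n\to\beta$ if $\beta_n$ is bounded in $L^1$ and converges to $\beta$ weakly* in the sense of measures. We write $(u_n,\beta_n)\to(u,\beta)$ if, in addition, $u_n\to u$ in $L^1$.

The energy of \cite{AD} is the case $p=1$, $N_j=2$. For $p=1$, the laminated energy $E_\rel$ is given by (\ref{E}) with $P$ replaced by
\begin{equation}\label{Plam}
P_\lam(\beta)=\inf\Big\{\sum_{i,j}\big(\sigma V_j(c_{ij})+\tau\|c_{ij}\|_1\big):\ \beta=\sum_{i,j}c_{ij}b_{ij}\otimes m_j,\ \ c_{ij}c_{kl}=0\text{ for }j\neq l\Big\}.
\end{equation}
If all $N_j=2$, there is exactly one such decomposition when (RSC) holds, and this is the definition in \cite{AD}.

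To describe the envelope, we introduce a variable $\xi\in J=(0,1)$ which labels the layers of a laminate. For $w\in L^1(\Omega\times J;K_j)$, put
\[
\av w=\int_Jw(\cdot,\xi)\dd\xi,\qquad A(w)=\{x\in\Omega:\av{|w|}(x)>0\},\qquad \cP_j(w)=\int_JP_j(w(\cdot,\xi))\dd\xi .
\]
We call $w$ a \emph{profile} if its cost $\cP_j(w)$ is finite. A \emph{layering} of $\beta$ is a family of profiles $w_1,\dots,w_M$, one for each plane, such that $\beta=\sum_j\av{w_j}\otimes m_j$ and the sets $A(w_j)$ are pairwise disjoint up to null sets. Define
\begin{equation}\label{Pstar}
P^*(\beta)=\inf\Big\{\sum_j\cP_j(w_j):(w_j)\text{ is a layering of }\beta\Big\},
\end{equation}
and let $E^*$ be given by (\ref{E}) with $P^*$ in place of $P$. Then $P^*\leq P$, and $P^*=+\infty$ unless (RSC) holds.

Our main result, Theorem~\ref{thm:main}, says that $E^*$ is the relaxation of $E$, with recovery sequences which keep the boundary values. It has the following consequences.
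\begin{itemize}
\item The upper bound of \cite{AD} holds without any hypothesis on the specimen or the patches. Moreover, $E_\rel$ is the exact relaxation if dislocations are counted separately for each slip \emph{system} (Theorem~\ref{thm:lam}).
\item For the energy (\ref{E}) itself, $E_\rel$ can exceed the relaxation even at an affine $\beta$, and it gives the wrong infimum in a bending experiment (Proposition~\ref{prop:bend}). No other local formula can take its place (Proposition~\ref{prop:nonlocal}).
\item The relaxed Dirichlet problem has a solution if $p>1$ (Corollary~\ref{cor:exist}). For $p=1$ it has none in a simple tensile test (Proposition~\ref{prop:tensile}); a failure of this kind was anticipated in \cite{ADK}.
\end{itemize}
We work throughout with integrable $\beta$, as in \cite{AD,ADK}. For $p=1$, bounded-energy sequences can also converge to singular measures, and we do not compute the envelope at such limits.

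The lamination parallel to a slip plane, the zig-zag displacement and the truncation by the co-area formula come from \cite{AD}. The hypothesis on the patches disappears because we smooth only the displacement corrector, and never the slip. For the lower bound, we use a form of the exclusion lemma of \cite{CO,ADK} which allows for concentration. We combine it with a Young measure whose values are whole slices of the slip, in the spirit of Alberti and M\"uller \cite{AM}.

Section~\ref{sec:lam} constructs the laminates, and Section~\ref{sec:lower} shows that every sequence of bounded energy gives rise to a layering. Section~\ref{sec:main} contains the relaxation theorem and the three examples. Section~\ref{sec:nl} treats the multiplicative decomposition. Standard facts on $BV$ functions can be found in \cite{AFP}.

\section{Lamination}\label{sec:lam}

In this section $j$ is fixed, and we write $m,K,V,b_i$ for $m_j,K_j,V_j,b_{ij}$. In order to cover the nonlinear case at the same time, we also fix an exponent $q\in[1,\infty)$, a matrix field $H$ and a weight $\omega\geq1$, such that $\omega$ and $\omega|H|$ lie in $L^q(\Omega)$. In the linear case one takes $q=2$, $H=\Id$ and $\omega=1$.

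The error made in accommodating a change of slip $f$ by a displacement $v$ is measured by
\begin{equation}\label{N}
\cN(f,v)=\|f\|_{-1}+\|v\|_\infty+\|\nabla'v\|_\infty+\|\omega(\nabla v-Hf\otimes m)\|_q ,
\end{equation}
where $\|f\|_{-1}=\sup\{\int_\Omega f\cdot\phi:\|\phi\|_{C^1(\R^3)}\leq1\}$. Note that $\cN$ is subadditive. Weak convergence in $L^1$ implies convergence in $\|\cdot\|_{-1}$, by the Arzel\`a--Ascoli theorem. Convergence in $\|\cdot\|_{-1}$, together with an $L^1$ bound, implies weak* convergence of measures.

\subsection{Bounded profiles}

\begin{proposition}\label{prop:lam}
Let $w$ be a bounded profile and $s=\av w$. Then there are $S_n\in L^\infty(\Omega;K)$ and $v_n\in C_c^\infty(\Omega;\R^3)$ such that $|S_n|\leq\|w\|_\infty\chi_{A(w)}$ and
\[
P_j(S_n)\to\cP_j(w),\qquad\|S_n-s\|_1\to\|w-s\|_{L^1(\Omega\times J)},\qquad\cN(S_n-s,v_n)\to0 .
\]
\end{proposition}

\begin{proof}
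All functions of $\xi$ are extended $1$-periodically. For a Borel function $g\in L^1(\Omega\times J)$, put
\[
G_n(\zeta)=\int_\Omega g(x,nt+\zeta)\dd x,\qquad\zeta\in J .
\]
Fubini's theorem gives $\|G_n\|_{L^1(J)}\leq\|g\|_1$. If $g$ is continuous with compact support, then $G_n\to\iint g$ pointwise and boundedly. By density, $G_n\to\iint g$ in $L^1(J)$ for every $g$. The same holds for integrable functions of $(t,\xi)$, with an interval in place of $\Omega$. Hence, given countably many such functions, there are a subsequence and a single $\zeta$ such that $G_n(\zeta)\to\iint g$ for all of them.

Choose a $K$-valued Borel representative of $w$ with $|w|\leq\|w\|_\infty\chi_{A(w)}$ everywhere. The function $H(w-s)$ has zero mean in $\xi$. Therefore there are smooth functions $\Psi_l(x,\xi)$, periodic in $\xi$ and compactly supported in $x\in\Omega$, such that $\partial_\xi\Psi_l\to H(w-s)$ in $L^q(\omega^q\dd x\dd\xi)$. Apply the first paragraph to
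\[
|D'w(t,\cdot,\xi)|(\Omega_t),\quad|w|^p,\quad|w-s|,\quad w\cdot\phi_l,\quad\omega^q|\partial_\xi\Psi_l-H(w-s)|^q\qquad(l\in\mathbb N),
\]
where the $\phi_l$ are dense in $L^1(\Omega;\R^3)$. With the resulting $\zeta$, set
\[
S_n(x)=w(x,nt+\zeta),\qquad v_{n,l}(x)=n^{-1}\Psi_l(x,nt+\zeta).
\]
The second argument of $w$ is constant on each slice, so $P_j(S_n)\to\cP_j(w)$ along the subsequence. The $L^1$ norms converge as claimed, and $S_n\to s$ weakly* in $L^\infty$. Finally,
\[
\nabla v_{n,l}(x)=\partial_\xi\Psi_l(x,nt+\zeta)\otimes m+\mathcal O(1/n)
\]
uniformly, for each fixed $l$. Thus $\lim_l\limsup_n\cN(S_n-s,v_{n,l})=0$, and we take $v_n=v_{n,l(n)}$ with $l(n)\to\infty$ slowly enough.
\end{proof}

\subsection{Truncation}

Put $[f]=\|f\|_p+\sigma V(f)$, and let $T_Lz=\min\{1,L/|z|\}z$ denote radial truncation, which is $1$-Lipschitz. Define $\pi_i:K\to\R$ by $\pi_i(cb_k)=c\,\delta_{ik}$. The lines of $K$ meet at positive angles, so $\pi_i$ is Lipschitz and extends to a Lipschitz function on $m^\perp$. Consequently,
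\begin{equation}\label{equiv}
V(f)\leq\sum_iV(\pi_if)\leq C\,V(f)\qquad\text{for }f\in L^1(\Omega;K).
\end{equation}
We use two further elementary facts. First, a field $r$ with values in the span of $K$ splits linearly as $r=r^1+r^2$, with $r^i$ parallel to $b_i$ and $[r^i]\leq C[r]$. (If $N_j=1$, take $r^2=0$.) Second, suppose that a profile equals $f/\lambda$ on a $\xi$-interval of length $\lambda$. Then this interval contributes $f$ to the mean and
\begin{equation}\label{mix}
\sigma V(f)+\tau\lambda^{1-p}\|f\|_p^p
\end{equation}
to the cost. This is at most $\lambda^{1-p}P_j(f)$, and it is $\mathcal O(\lambda)$ if $[f]=\mathcal O(\lambda)$.

\begin{proposition}\label{prop:trunc}
Let $w$ be a profile, $s=\av w$ and $r_L=s-\av{T_Lw}$.
\begin{enumerate}
\item[(a)] As $L\to\infty$, we have $\cP_j(T_Lw)\to\cP_j(w)$ and $[r_L]\to0$.
\item[(b)] If $Hs\in L^q$, then for each $\ep>0$ there is a bounded profile $\tilde w$ with $A(\tilde w)\subset A(w)$ and
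\[
\cP_j(\tilde w)\leq\cP_j(w)+\ep,\qquad\|\tilde w\|_1\leq\|w\|_1+\ep,\qquad\|\av{\tilde w}-s\|_1+\|H(\av{\tilde w}-s)\|_q\leq\ep .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For a scalar function $c$ with $[c]<\infty$, the co-area formula on each slice gives $V(c-T_Lc)=\int_{|h|>L}V(\chi_{\{c>h\}})\dd h$. Hence
\begin{equation}\label{tail}
[c-T_Lc]\leq[c],\qquad[c-T_Lc]\to0\quad\text{as }L\to\infty .
\end{equation}
Apply this to $\pi_iw(\cdot,\xi)$, noting that $\pi_iT_Lw=T_L\pi_iw$. By (\ref{equiv}) and dominated convergence, $\int_J[(w-T_Lw)(\cdot,\xi)]\dd\xi\to0$. Part (a) follows, using monotone convergence for the hardening term and Minkowski's inequality for $r_L$.

For (b), let $\lambda>0$ be small, and choose $L$ such that $[r_L]\leq\lambda$ and $\cP_j(T_Lw)\leq\cP_j(w)+\lambda$. Since $\av{T_Lw}$ is bounded, $Hr_L\in L^q$. Truncation multiplies $r_L$ by a scalar in $[0,1]$, so for large $L'$ the field $r=T_{L'}r_L$ satisfies
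\[
[r]\leq\lambda,\qquad\|r-r_L\|_1+\|H(r-r_L)\|_q\leq\lambda .
\]
Split $r=r^1+r^2$. Let $\tilde w$ equal $r^1/\lambda$ and $r^2/\lambda$ on two intervals of length $\lambda$. On the rest of $J$, let it be a copy of $T_Lw/(1-2\lambda)$, rescaled in $\xi$. Then $\tilde w$ vanishes outside $A(w)$, $\av{\tilde w}-s=r-r_L$ and $\|\tilde w\|_1\leq\|w\|_1+C\lambda$. By (\ref{mix}),
\[
\cP_j(\tilde w)\leq(1-2\lambda)^{1-p}(\cP_j(w)+\lambda)+C\lambda .
\]
It remains to take $\lambda$ small enough.
\end{proof}

\subsection{Unbounded profiles}

If $p<2$, a state of finite energy need not have square-integrable slip. Discarding the tail of the slip then costs infinite elastic energy. We therefore keep the tail, cut it into bounded pieces, and laminate these in one after another.

\begin{proposition}\label{prop:unbdd}
Suppose in addition that $H\in L^{p'}$, where $1/p+1/p'=1$. Let $w$ be a profile, $s=\av w$ and $\ep>0$. Then there are $S\in L^1(\Omega;K)$, vanishing outside $A(w)$, and $v\in W^{1,1}_0(\Omega;\R^3)$ such that
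\[
P_j(S)\leq\cP_j(w)+\ep,\qquad\|S\|_1\leq C(1+\|w\|_1),\qquad\cN(S-s,v)\leq\ep,
\]
with $C$ independent of $\ep$.
\end{proposition}

\begin{proof}
Let $\lambda\in(0,1)$ and $\lambda_k=2^{-k}\lambda$. By Proposition~\ref{prop:trunc}(a), we can choose $L$ such that $\cP_j(T_Lw)\leq\cP_j(w)+\lambda$ and $r_L=r^1+r^2$ with $[r^i]\leq\lambda_2/2$. By (\ref{tail}), there are levels $0=L_0<L_1<\dots$ such that $[r^i-T_{L_l}r^i]\leq\lambda_{2l+2}/2$. Put
\[
g_{2l+i}=T_{L_{l+1}}r^i-T_{L_l}r^i,\qquad l\geq0,\quad i=1,2 .
\]
Each $g_k$ is bounded, is $K$-valued and vanishes outside $A(w)$. Moreover, $[g_k]\leq\lambda_k$ and $\sum_{k\geq1}g_k=r_L$ in $L^p$.

We now construct bounded $K$-valued fields $S_k$, vanishing outside $A(w)$, and $v_k\in C_c^\infty$. Proposition~\ref{prop:lam}, applied to $T_Lw$, gives $S_0$ and $v_0$ with
\[
P_j(S_0)\leq\cP_j(w)+2\lambda,\qquad\|S_0\|_1\leq3\|w\|_1+1,\qquad\cN(S_0-\av{T_Lw},v_0)\leq\lambda .
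\]
Given $S_{k-1}$, consider the bounded profile which equals $g_k/\lambda_k$ for $\xi<\lambda_k$ and $S_{k-1}/(1-\lambda_k)$ for $\xi>\lambda_k$. Its mean is $S_{k-1}+g_k$, and its $L^1$ distance from the mean is $2\|(1-\lambda_k)g_k-\lambda_kS_{k-1}\|_1$. Proposition~\ref{prop:lam} and (\ref{mix}) give $S_k$ and $v_k$ with
\begin{align}
P_j(S_k)&\leq(1-\lambda_k)^{1-p}P_j(S_{k-1})+C\lambda_k,\label{it1}\\
\|S_k-S_{k-1}\|_1&\leq C\lambda_k(1+\|S_{k-1}\|_1),\label{it2}\\
\cN(S_k-S_{k-1}-g_k,v_k)&\leq\lambda_k.\label{it3}
\end{align}
Since $\sum_{k\geq1}\lambda_k=\lambda$, inequality (\ref{it2}) shows first that $\|S_k\|_1\leq C(1+\|w\|_1)$, and then that $S_k$ converges in $L^1$. The limit $S$ is $K$-valued and vanishes outside $A(w)$. By Fatou's lemma, $P_j$ is lower semicontinuous in $L^1$. As $\prod_{k\geq1}(1-\lambda_k)\geq1-\lambda$, we obtain from (\ref{it1})
\[
P_j(S)\leq\sup_kP_j(S_k)\leq(1-\lambda)^{1-p}(\cP_j(w)+C\lambda).
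\]

Put $f_k=S_k-\av{T_Lw}-\sum_{l=1}^kg_l$ and $\bar v_k=\sum_{l=0}^kv_l$. Then $f_k\to S-s$ in $L^1$, and $f_k$ is bounded in $L^p$. Hence $Hf_k\to H(S-s)$ in $L^1$; for $p>1$ this uses H\"older's inequality and Vitali's convergence theorem. By (\ref{it3}), $\bar v_k$ converges uniformly and $\nabla\bar v_k-Hf_k\otimes m$ converges in $L^q$. So $\bar v_k$ has a limit $v$ in $W_0^{1,1}$, and $\cN(S-s,v)\leq2\lambda$. Taking $\lambda$ small completes the proof.
\end{proof}

\begin{remark}\label{rem:sigma}
This section does not use the positivity of $\sigma$. If $\sigma=0$, one simply omits all terms containing $V$.
\end{remark}

\section{Compactness}\label{sec:lower}

We first show that slip on two different planes cannot be finely mixed. Results of this kind are due to Conti and Ortiz \cite{CO} in two dimensions, and to \cite{ADK} for sequences bounded in $L^p$, $p>1$. The version below needs only an $L^1$ bound. It is stated for the moduli of the slips, because slip which cancels on average must also be taken into account.

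\begin{proposition}\label{prop:excl}
Let $\beta_n=\sum_js_j^n\otimes m_j$ satisfy (RSC), with $\|s^n_j\|_1$ and $V_j(s_j^n)$ bounded. Suppose that $|s_j^n|$ converges weakly* to a measure $\rho_j$, and let $a_j$ be the density of the absolutely continuous part of $\rho_j$. Then $a_ja_k=0$ a.e.\ for $j\neq k$.
\end{proposition}

\begin{proof}
Use the coordinates $z_1=x\cdot m_j$, $z_2=x\cdot m_k$, $z_3=x\cdot(m_j\times m_k)$, and let $Q\subset\subset\Omega$ be an open coordinate cube of side $r$. We claim that, if $f,g\geq0$ are integrable and $fg=0$ a.e., then
\begin{equation}\label{excl}
\min\Big\{\int_Qf,\int_Qg\Big\}\leq Cr\big(V_j(f;Q)+V_k(g;Q)\big).
\end{equation}
By scaling, we may take $Q=(0,1)^3$. The measures $\partial_2f$ and $\partial_3f$ are controlled by $V_j(f;\cdot)$, while $\partial_1g$ and $\partial_3g$ are controlled by $V_k(g;\cdot)$.

Let $\underline f(z_1,z_3)$ be the essential infimum of $f$ over $z_2$, and $\underline g(z_2,z_3)$ that of $g$ over $z_1$. One-dimensional slicing gives
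\[
\int_Q(f-\underline f)\leq|\partial_2f|(Q),\qquad\int_Q(g-\underline g)\leq|\partial_1g|(Q).
\]
Since $\underline f\,\underline g=0$ a.e., we have $\int\underline f\dd z_1\cdot\int\underline g\dd z_2=0$ for a.e.\ $z_3$. Writing $F(z_3)=\iint f\dd z_1\dd z_2$ and $G(z_3)=\iint g\dd z_1\dd z_2$, we deduce that
\[
\int_0^1\min\{F,G\}\dd z_3\leq|\partial_2f|(Q)+|\partial_1g|(Q).
\]
On the other hand, $F\geq\int_Qf-|\partial_3f|(Q)$ and $G\geq\int_Qg-|\partial_3g|(Q)$ a.e. This proves (\ref{excl}).

Pass to a subsequence along which $\sum_lV_l(s_l^n;\cdot)$ converges weakly* to a finite measure $\mu$. Applying (\ref{excl}) to $|s_j^n|$ and $|s_k^n|$, we get $\min\{\rho_j(Q),\rho_k(Q)\}\leq Cr\mu(\overline Q)$. Divide by $|Q|$ and shrink $Q$ to its centre. For a.e.\ centre, $\mu(\overline Q)/|Q|$ stays bounded and the left-hand side tends to $\min\{a_j,a_k\}$, which is therefore zero.
\end{proof}

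Next, we extract a profile from the slip on a single plane. Each slice is normalised by its $BV$ norm, so that slip which concentrates on thin layers is not lost.

\begin{proposition}\label{prop:profile}
Let $s_n\in L^1(\Omega;K_j)$, with $\|s_n\|_1$ and $P_j(s_n)$ bounded. Suppose that $s_n$ and $|s_n|$ converge weakly* to measures $\varsigma$ and $\rho$. Then there is a profile $w$ with $\cP_j(w)\leq\liminf_nP_j(s_n)$, such that $\av w$ and $\av{|w|}$ are the densities of the absolutely continuous parts of $\varsigma$ and $\rho$.
\end{proposition}

\begin{proof}
We may assume that $P_j(s_n)$ converges. Let $\cI$ be a compact interval containing all $t$ with $\Omega_t\neq\emptyset$, and let
\[
Z=\{(t,f):t\in\cI,\ f\in BV(\Omega_t;K_j),\ \|f\|_{BV(\Omega_t)}\leq1\},
\]
with $f=0$ for an empty slice. Regard $f$ as a measure on $\Omega$, carried by the slice at height $t$. Then $Z$ inherits a metrisable topology from the product of $\cI$ with the weak* unit ball of $C_0(\Omega;\R^3)^*$.

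Let $(t_k,f_k)\in Z$ with $t_k\to t$. Each compact subset of $\Omega_t$ lies in $\Omega_{t_k}$ for large $k$. By $BV$ compactness, a subsequence of $f_k$ converges in $L^1_{\mathrm{loc}}(\Omega_t)$ to some $f$ with $(t,f)\in Z$. Also, for $\phi\in C_c(\Omega)$, the supports of $\phi(t_k,\cdot)$ eventually lie in a fixed compact subset of $\Omega_t$. It follows that $Z$ is compact, that
\[
X_\phi(t,f)=\int_{\Omega_t}\phi(t,x')\,(f,|f|)\dd x'
\]
is continuous on $Z$, and that $|D'f|(\Omega_t)$ and $\|f\|_p^p$ are lower semicontinuous on $Z$.

Put $h_n(t)=(1+\|s_n(t,\cdot)\|_{BV(\Omega_t)})^{-1}$. Let $\Lambda_n$ be the image of the measure $h_n^{-1}\dd t$ on $\cI$ under
\[
t\mapsto\big(t,\,h_n(t)s_n(t,\cdot),\,h_n(t)\big)\in Z\times[0,1].
\]
The masses of the $\Lambda_n$ are bounded, so a subsequence converges weakly* to a measure $\Lambda$. Denote points of $Z\times[0,1]$ by $(t,f,h)$. Passing to the limit in the corresponding identities for $\Lambda_n$, we see that the $t$-marginal of $h\Lambda$ is Lebesgue measure on $\cI$, and that
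\begin{equation}\label{rep}
\int_\Omega\phi\dd(\varsigma,\rho)=\int X_\phi\dd\Lambda\qquad\text{for }\phi\in C_c(\Omega).
\end{equation}
Let $\psi(t,f,h)=\sigma|D'f|(\Omega_t)+\tau h^{1-p}\|f\|_p^p$. Here $h^{1-p}=1$ if $p=1$; if $p>1$ and $h=0$, the last term is $0$ for $f=0$ and $+\infty$ otherwise. Then $\psi$ is lower semicontinuous and $\int\psi\dd\Lambda_n=P_j(s_n)$, so
\begin{equation}\label{psi}
\int\psi\dd\Lambda\leq\lim_nP_j(s_n).
\end{equation}

We now define a measure $\Lambda'\leq\Lambda$ and a positive function $\eta$. If $p>1$, let $\Lambda'$ be the restriction of $\Lambda$ to $\{h>0\}$, and let $\eta=h$. By (\ref{psi}), $f=0$ for $\Lambda$-a.e.\ point with $h=0$, so $\Lambda-\Lambda'$ does not contribute to (\ref{rep}). If $p=1$, write the $t$-marginal of $\Lambda$ as $\theta\dd t$ plus a measure carried by a Lebesgue-null set $N$, and note that $\theta\geq1$. Let $\Lambda'$ be the restriction of $\Lambda$ to $\{t\notin N\}$, and let $\eta=1/\theta(t)$. Then $\Lambda-\Lambda'$ contributes to (\ref{rep}) a measure carried by the null set $\{x:x\cdot m_j\in N\}$.

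In both cases the $t$-marginal of $\eta\Lambda'$ is Lebesgue measure, so $\eta\Lambda'$ disintegrates into probability measures $\nu_t$. A measurable family of probability measures on a compact metric space is the family of laws of $\xi\mapsto Y(t,\xi)$ for some jointly measurable $Y$, with $\xi$ uniformly distributed on $J$ \cite[Lemma 3.22]{Kal}. Thus $\eta\Lambda'$ is the image of Lebesgue measure on $\cI\times J$ under a map $Y(t,\xi)=(t,f_{t,\xi},h_{t,\xi})$. Define
\[
w(t,x',\xi)=\frac{f_{t,\xi}(x')}{\eta(Y(t,\xi))},
\]
taking Lebesgue values in $x'$, so that $w$ is jointly measurable. Then $w$ is $K_j$-valued, and a change of variables gives
\[
\cP_j(w)=\int\psi\dd\Lambda',\qquad\int_\Omega\phi\,(\av w,\av{|w|})\dd x=\int X_\phi\dd\Lambda' .
\]
The assertions now follow from (\ref{rep}) and (\ref{psi}).
\end{proof}

\begin{proposition}\label{prop:lower}
If $\beta_n\to\beta\in L^1$ and $\liminf_nP(\beta_n)<\infty$, then $\beta$ has a layering with $\sum_j\cP_j(w_j)\leq\liminf_nP(\beta_n)$.
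\end{proposition}

\begin{proof}
Pass to a subsequence which realises the lower limit, and along which all $s_j^n$ and $|s_j^n|$ converge weakly*. Let $w_j$ be the profiles given by Proposition~\ref{prop:profile}. Taking absolutely continuous parts in the limit of $\beta_n=\sum_js_j^n\otimes m_j$ gives $\beta=\sum_j\av{w_j}\otimes m_j$. The sets $A(w_j)$ are disjoint by Proposition~\ref{prop:excl}.
\end{proof}

\section{The relaxation theorem}\label{sec:main}

\subsection{The envelope}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^3$ be bounded and open, and let $(u,\beta)\in W^{1,1}\times L^1$.
\begin{enumerate}
\item[(i)] If $(u_n,\beta_n)\to(u,\beta)$, then $E^*(u,\beta)\leq\liminf_nE(u_n,\beta_n)$.
\item[(ii)] If $E^*(u,\beta)<\infty$ and $\ep>0$, then there is a sequence $(u_n,\beta_n)\to(u,\beta)$ satisfying (SSC), with $u_n-u\in W_0^{1,1}$ and
\[
\limsup_nE(u_n,\beta_n)\leq E^*(u,\beta)+\ep .
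\]
If $u\in H^1$, one can take $u_n-u\in C_c^\infty$ and $\beta_n\in L^\infty$.
\item[(iii)] Suppose $\tau>0$. Then the infimum in (\ref{Pstar}) is attained when finite, (ii) holds with $\ep=0$, and $P^*$ is sequentially lower semicontinuous. Moreover, $E^*$ is the largest sequentially lower semicontinuous functional below $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Along a subsequence of bounded energy, the elastic strains $(\nabla u_n-\beta_n)_\sym$ are bounded in $L^2$ and converge to $(\nabla u-\beta)_\sym$ as distributions. So the elastic term is lower semicontinuous. Proposition~\ref{prop:lower} deals with the plastic term.

(ii) Take a layering $(w_j)$ of cost at most $P^*(\beta)+\ep$. Apply Proposition~\ref{prop:unbdd} to each $w_j$, with $q=2$, $H=\Id$, $\omega=1$ and tolerance $1/n$. With the resulting $S_j^n$ and $v_j^n$, put
\[
\beta_n=\sum_jS_j^n\otimes m_j,\qquad u_n=u+\sum_jv_j^n .
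\]
Since $S_j^n$ vanishes outside $A(w_j)$, condition (SSC) holds, and $P(\beta_n)\leq P^*(\beta)+\ep+M/n$. By (\ref{N}), $(u_n,\beta_n)\to(u,\beta)$ and the elastic strains converge strongly in $L^2$.

If $u\in H^1$, then $\beta\in L^2$, because $|\beta|=\sqrt2\,|\beta_\sym|$ under (RSC). We may then use Proposition~\ref{prop:trunc}(b), followed by Proposition~\ref{prop:lam}, in place of Proposition~\ref{prop:unbdd}. This gives bounded $S_j^n$ and $v_j^n\in C_c^\infty$.

(iii) Let $\beta_n\to\beta$ with $P^*(\beta_n)$ bounded. Proposition~\ref{prop:unbdd} gives $\tilde\beta_n$ with $P(\tilde\beta_n)\leq P^*(\beta_n)+1/n$ and $\|\tilde\beta_n-\beta_n\|_{-1}\leq1/n$. Since $\tau>0$, the $\tilde\beta_n$ are bounded in $L^1$, and so $\tilde\beta_n\to\beta$. By Proposition~\ref{prop:lower}, $\beta$ has a layering of cost at most $\liminf_nP^*(\beta_n)$. Hence $P^*$ and $E^*$ are lower semicontinuous. The choice $\beta_n=\beta$ produces an optimal layering, which can be used in (ii). Finally, $E^*\leq E$, and by (ii) every lower semicontinuous functional below $E$ is below $E^*$.
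\end{proof}

\begin{corollary}\label{cor:exist}
Let $\Omega$ be a Lipschitz domain, let $\Gamma_D\subset\partial\Omega$ have positive area, and let $u_0\in H^1$. Among pairs with $u=u_0$ on $\Gamma_D$, we have $\inf E=\inf E^*$. If $p>1$, then every minimising sequence for $E$ has a subsequence converging weakly in $W^{1,\min\{p,2\}}\times L^p$ to a minimiser of $E^*$.
\end{corollary}

\begin{proof}
The infima agree by Theorem~\ref{thm:main}(ii) and $E^*\leq E$. If $p>1$, a minimising sequence is bounded in the stated space, by Korn's inequality. A weak limit satisfies the boundary condition, and is a minimiser by Theorem~\ref{thm:main}(i).
\end{proof}

\subsection{The laminated energy}

Let $\widehat E$ be the energy (\ref{E}) with $V_j(s_j)$ replaced by $\sum_iV_j(\pi_is_j)$, so that dislocations are counted separately for each slip system. A jump from $b_{1j}$ to $b_{2j}$ within a slip plane has weight $2$ in $\widehat E$, but only $|b_{1j}-b_{2j}|$ in $E$.

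\begin{theorem}\label{thm:lam}
Let $p=1$. Then $E^*\leq E_\rel$. Moreover, Theorem~\ref{thm:main} holds with $\widehat E$, $E_\rel$ and $P_\lam$ in place of $E$, $E^*$ and $P^*$.
\end{theorem}

\begin{proof}
On $K_j$-valued fields, the new dislocation term is the integral of a slice functional which is $1$-homogeneous and lower semicontinuous in $L^1_{\mathrm{loc}}$. It is comparable to $V_j$ by (\ref{equiv}), and it converges under truncation by (\ref{tail}). All the preceding proofs therefore apply to it. They give Theorem~\ref{thm:main} for $\widehat E$, with a functional $\widehat P^*\geq P^*$ defined as in (\ref{Pstar}). It remains to check that $\widehat P^*=P_\lam$.

Given a layering, the functions $c_{ij}=\av{\pi_iw_j}$ are admissible in (\ref{Plam}). Since $|w_j|=\sum_i|\pi_iw_j|$, Minkowski's inequality gives $P_\lam\leq\widehat P^*$. Conversely, given admissible $c_{ij}$, divide $J$ into $N_j$ equal intervals and put $w_j=N_jc_{ij}b_{ij}$ on the $i$-th of them. This is a layering whose cost is the sum in (\ref{Plam}).
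\end{proof}

\begin{remark}
Theorem~\ref{thm:main}(ii) and the inequality $E^*\leq E_\rel$ contain \cite[Theorem 4.1]{AD}, without its hypotheses on $\Omega$ and on the patches. By Remark~\ref{rem:sigma}, this includes the case $\sigma=0$.
\end{remark}

\subsection{Three examples}

In this subsection there is one slip plane, with normal $m$ and two arbitrary Burgers vectors $b_1,b_2$, and $\tau>0$. Put $d=b_1-b_2$, so that $0<|d|<2$. If $\beta=s\otimes m$ with $s=c_1b_1+c_2b_2$, then every layering satisfies $c_i=\av{\pi_iw}$, and hence $\av{|w|}\geq|c_1|+|c_2|$. By convexity,
\begin{equation}\label{low}
P^*(\beta)\geq\sigma V(s)+\tau\int_\Omega(|c_1|+|c_2|)^p\dd x .
\end{equation}

The first example is a bending experiment. Take $m=e_1$, let $\theta(x)=d\cdot x$, and let $\Omega$ be a Lipschitz domain on which $0<\theta<1$. Define
\[
u_0=\big(\tfrac12\theta^2+b_2\cdot x\big)m,\qquad s_0=\theta b_1+(1-\theta)b_2,\qquad\beta_0=s_0\otimes m .
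\]
Since $\nabla u_0=m\otimes s_0$, the pair $(u_0,\beta_0)$ has no elastic energy.

\begin{proposition}\label{prop:bend}
For every $p\geq1$, we have $P^*(\beta_0)=(\sigma|d|^2+\tau)|\Omega|$. If $p=1$, and infima are taken subject to $u=\kappa u_0$ on $\partial\Omega$, then
\[
\lim_{\kappa\to\infty}\frac{\inf E}{\kappa}=(\sigma|d|^2+\tau)|\Omega|<(2\sigma|d|+\tau)|\Omega|=\lim_{\kappa\to\infty}\frac{\inf E_\rel}{\kappa}.
\]
\end{proposition}

\begin{proof}
Let $w(x,\xi)=b_1$ if $\theta(x)>\xi$, and $w(x,\xi)=b_2$ otherwise. Then $\av w=s_0$ and $|w|=1$. The co-area formula gives $\int_JV(w(\cdot,\xi))\dd\xi=|d|V(\theta)=|d|^2|\Omega|$. This matches (\ref{low}), and proves the first claim. On the other hand, $P_\lam(\beta_0)=(2\sigma|d|+\tau)|\Omega|$.

Now let $p=1$. By Corollary~\ref{cor:exist}, we may replace $E$ by $E^*$. Both $P^*$ and $P_\lam$ are $1$-homogeneous, so the competitor $(\kappa u_0,\kappa\beta_0)$ bounds the two limits from above.

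For the reverse bounds, let $(\kappa u_\kappa,\kappa\beta_\kappa)$ be admissible with energy $\mathcal O(\kappa)$. Then $\beta_\kappa=s_\kappa\otimes m$ is bounded in $L^1$, and $e_\kappa=(\nabla u_\kappa-\beta_\kappa)_\sym\to0$ in $L^2$. The diagonal entries of $\beta_\kappa$ and $\nabla u_0$ vanish, so $\partial_i(u_\kappa-u_0)_i=(e_\kappa)_{ii}$ for each $i$. The one-dimensional Poincar\'e inequality gives $u_\kappa\to u_0$ in $L^1$. Hence $s_\kappa=2((\nabla u_\kappa)_\sym-e_\kappa)m$ converges to $s_0$ as a distribution, and $\beta_\kappa\to\beta_0$. We conclude by the lower semicontinuity of $P^*$ and $P_\lam$.
\end{proof}

\begin{remark}
If the Burgers vectors meet at $60^\circ$, then $|d|=1$, and $E_\rel$ overestimates the dislocation energy by a factor of two. For $p>1$, the functional proposed as a lower bound in \cite[Section 3.2.1]{ADK} also has plastic part $(2\sigma|d|+\tau)|\Omega|$ at $\beta_0$. It therefore does not bound the envelope from below when, as in (\ref{E}), the slip may jump between Burgers directions.
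\end{remark}

One might hope to correct $E_\rel$ by choosing another energy density. Any integral of a non-negative density, depending on $\beta$ and its derivatives, is subadditive as a function of the domain. The next result shows that $P^*$ is not. We write $P^*(\beta;U)$ for (\ref{Pstar}) on the specimen $U$.

\begin{proposition}\label{prop:nonlocal}
Let $p=1$. There are a smooth $\beta$ and open boxes $U'$, $U''$ and $U=U'\cup U''$, such that $P^*(\beta;U)>P^*(\beta;U')+P^*(\beta;U'')$.
\end{proposition}

\begin{proof}
Take $m=e_1$ and $\ell=\sigma/\tau$, and choose $0<\delta<\ell(2-|d|)/4$. Let $U$, $U'$ and $U''$ be the products of $(0,1)^2$ with the intervals $(-\ell,1)$, $(-2\delta,1)$ and $(-\ell,-\delta)$. Let $\beta=\vartheta(x_3)\,d\otimes m$, where $\vartheta$ is smooth and non-decreasing, vanishes for $x_3\leq-\delta$, and equals $1$ for $x_3\geq0$. Then $P^*(\beta;U'')=0$. On $U'$, use the profile
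\[
w=\begin{cases}2b_1,&0<\xi<\vartheta/2,\\2b_2,&\vartheta/2<\xi<1/2,\\-2b_2,&1/2<\xi<1.\end{cases}
\]
Its mean is $\vartheta d$, and its cost is $\sigma|d|+2\tau(1+2\delta)<2\sigma+2\tau$.

Now let $w$ be any layering on $U$, and put $\alpha(x_3)=\iint\av{|w|}\dd x_1\dd x_2$. Then $\alpha\geq2$ on $(0,1)$. If $\alpha_0$ is the essential infimum of $\alpha$ on $(-\ell,0)$, the cost of $w$ is at least
\[
\sigma|D\alpha|((-\ell,1))+\tau\int_{-\ell}^1\alpha\dd x_3\geq\sigma(2-\alpha_0)+\tau(\ell\alpha_0+2)=2\sigma+2\tau .\qedhere
\]
\end{proof}

In this example, the layers on $U'$ carry slips which cancel on average where $\beta=0$. They save dislocation energy, but only if a free surface is close enough for them to reach it cheaply.

The last example is a tensile test in which exactly one slip plane misses the interiors of both grips. The role of planes which connect free surfaces was studied in \cite{AD2}.

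\begin{proposition}\label{prop:tensile}
Let $p=1$, $\Omega=(0,1)^3$, $m=(e_1+e_2)/\sqrt2$ and $b_1=(e_1-e_2)/\sqrt2$. Impose $u=0$ on $\{x_1=0\}$ and $u=\tau e_1+b_1$ on $\{x_1=1\}$. Then $E$, $E_\rel$ and $E^*$ all have infimum $\tau^2+\sqrt2\,\tau$, and none of them attains it in $W^{1,1}\times L^1$.
\end{proposition}

\begin{proof}
Let $\beta=s\otimes m$, $e=(\nabla u-\beta)_\sym$ and $\bar e=\tau e_1\otimes e_1$. We have $|e|^2=|e-\bar e|^2+2\tau e_{11}-\tau^2$, $\beta_{11}=s\cdot b_1/2$ and $\int_\Omega\partial_1u_1=\tau+1/\sqrt2$. So (\ref{low}) gives
\begin{equation}\label{calib}
E^*(u,\beta)\geq\tau^2+\sqrt2\,\tau+\|e-\bar e\|_2^2+\sigma V(s)+\tau\int_\Omega(|s|-s\cdot b_1)\dd x .
\end{equation}

For small $\delta$, let $\eta(r)$ equal $1$ for $r\leq\delta^2$, $\log(r/\delta)/\log\delta$ for $\delta^2\leq r\leq\delta$, and $0$ for $r\geq\delta$. With $r=x_1+x_2-1$ and $\varrho=|(x_1-1,x_2)|$, put
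\[
u=\tau x_1e_1+(1-\eta(r)+\eta(\varrho))b_1,\qquad s=-\sqrt2\,\eta'(r)b_1 .
\]
This pair satisfies the boundary conditions and (SSC), with $V(s)=0$ and $\|s\|_1\leq\sqrt2$. Also, $e-\bar e=(b_1\otimes\nabla\eta(\varrho))_\sym$ has squared $L^2$ norm $\mathcal O(1/|\log\delta|)$. Letting $\delta\to0$ identifies all three infima.

A minimiser would make the last three terms of (\ref{calib}) vanish. The slices are connected, so $s=g'(x\cdot m)b_1$ for some locally absolutely continuous $g$ on $(0,\sqrt2)$. Then $e=\bar e$ gives
\[
u=\tau x_1e_1+g(x\cdot m)b_1+a+Bx,
\]
with $a$ constant and $B$ skew. Since $u_2$ is constant on each grip and $B_{22}=0$, the function $g$ is constant on $(0,1/\sqrt2)$ and on $(1/\sqrt2,\sqrt2)$. Thus $s=0$ and $\partial_1u_1=\tau$, which contradicts the boundary conditions.
\end{proof}

\section{The geometrically nonlinear case}\label{sec:nl}

Let $y$ denote the deformation. Under (RSC) we have $\beta^2=0$, so the elastic part of $\nabla y=F(\Id+\beta)$ is $F=\nabla y(\Id-\beta)$. Let $W:\R^{3\times3}\to[0,\infty)$ be continuous, with
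\begin{equation}\label{growth}
c|F|^q-C\leq W(F)\leq C(1+|F|^q)
\end{equation}
for some $c>0$ and $1\leq q<\infty$. Its quasiconvex envelope is
\[
QW(F)=\inf\Big\{\frac1{|D|}\int_DW(F+\nabla\phi)\dd x:\phi\in W_0^{1,\infty}(D;\R^3)\Big\},
\]
for any bounded Lipschitz domain $D$ \cite{Dac}. It is continuous and also satisfies (\ref{growth}). For $(y,\beta)\in W^{1,1}\times L^1$, put
\[
E_\nl(y,\beta)=\int_\Omega W(F)\dd x+P(\beta),\qquad E^*_\nl(y,\beta)=\int_\Omega QW(F)\dd x+P^*(\beta).
\]

\begin{theorem}\label{thm:nl}
Let $\Omega\subset\R^3$ be bounded and open.
\begin{enumerate}
\item[(i)] If $1/p+1/q<1$ and $(y_n,\beta_n)\to(y,\beta)$, then $E^*_\nl(y,\beta)\leq\liminf_nE_\nl(y_n,\beta_n)$.
\item[(ii)] Suppose that $E^*_\nl(y,\beta)<\infty$, and that either
\[
\text{(a)}\ \ y\in W^{1,q},\qquad\text{or}\qquad\text{(b)}\ \ q\leq p\ \text{ and }\ 1/p+1/q<1 .
\]
Then, for each $\ep>0$, there is a sequence $(y_n,\beta_n)\to(y,\beta)$ with $y_n-y\in W_0^{1,1}$ and $\limsup_nE_\nl(y_n,\beta_n)\leq E^*_\nl(y,\beta)+\ep$. If $\tau>0$, one can take $\ep=0$. In case (a), one can take $y_n\in W^{1,q}$ and $\beta_n\in L^\infty$.
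\item[(iii)] Suppose that (b) holds, that $\Omega$ and $\Gamma_D$ are as in Corollary~\ref{cor:exist}, and that $y_0\in W^{1,q}$. Among pairs with $y=y_0$ on $\Gamma_D$, the energy $E^*_\nl$ has a minimiser, and $\min E^*_\nl=\inf E_\nl$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We may assume that the energies are bounded and, by Proposition~\ref{prop:lower}, consider only the elastic term. We use the blow-up method of Fonseca and M\"uller \cite{FM}. After blow-up, the plastic deformation is close to the gradient of a volume-preserving shear, which can be removed by a change of variables.

Since $\nabla y_n=F_n(\Id+\beta_n)$, with $F_n$ bounded in $L^q$ and $\beta_n$ bounded in $L^p$, we can pass to a subsequence such that $|s_j^n|\wk a_j$ in $L^p$ and the measures
\[
W(F_n)\dd x,\qquad(|F_n|^q+|\beta_n|^p)\dd x+\sum_jV_j(s_j^n;\cdot)
\]
converge weakly* to finite measures $\nu$ and $\mu$. It suffices to prove that $\frac{\mathrm d\nu}{\mathrm dx}(x_0)\geq QW(F(x_0))$ for a.e.\ $x_0$. We may suppose that $\nu$ and $\mu$ have finite densities at $x_0$, that $x_0$ is a Lebesgue point of $\beta$ and of each $a_k$, and that $y$ is differentiable there in the $L^1$ sense. By Proposition~\ref{prop:excl}, we may also suppose that there is a $j$ with $a_k(x_0)=0$ for all $k\neq j$. Write $m=m_j$, $\beta_0=\beta(x_0)$ and $F_0=F(x_0)$.

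Let $Q$ be a unit cube centred at $0$, with two faces normal to $m$. Consider on $Q$ the functions $(y_n(x_0+\varrho x)-y(x_0))/\varrho$ and $\beta_n(x_0+\varrho x)$. This rescaling multiplies volume integrals by $\varrho^{-3}$, but $V_j$ only by $\varrho^{-2}$. Letting $n\to\infty$ and then $\varrho\to0$, we obtain a diagonal sequence on $Q$, again called $(y_n,\beta_n)$, such that $F_n$ is bounded in $L^q$ and
\begin{gather*}
y_n\to\nabla y(x_0)x\ \text{ in }L^1,\qquad\beta_n\wk\beta_0\ \text{ in }L^p,\qquad\limsup_n\int_QW(F_n)\dd x\leq\frac{\mathrm d\nu}{\mathrm dx}(x_0),\\
V_j(s_j^n)\to0,\qquad s_k^n\to0\ \text{ in }L^1\quad(k\neq j).
\end{gather*}

Choose $p_1\in(1,p)$ such that $1/r:=1/p_1+1/q<1$. Let $\bar s_n(t)$ be the mean of $s_j^n$ over the slice $Q_t$. By Poincar\'e's inequality, $s_j^n-\bar s_n\to0$ in $L^1$. By interpolation, this difference and the $s_k^n$, $k\neq j$, tend to zero in $L^{p_1}$. Choose $L_n\to\infty$ so slowly that $L_n\|s_k^n\|_{p_1}\to0$ for $k\neq j$, and put $\gamma_n=T_{L_n}\bar s_n\otimes m$. As $(s_j^n\otimes m)\gamma_n=0$, we have
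\begin{equation}\label{small}
\|\beta_n-\gamma_n\|_{p_1}+\|\beta_n\gamma_n\|_{p_1}\to0 .
\end{equation}
The shears
\[
\Phi_n(x)=x+\int_0^{x\cdot m}T_{L_n}\bar s_n(t)\dd t
\]
are bi-Lipschitz, volume-preserving maps of the slab $\{|x\cdot m|<1/2\}$, with $\nabla\Phi_n=\Id+\gamma_n$. They converge uniformly to $\Phi_0(x)=(\Id+\beta_0)x$, and their inverses converge uniformly to $\Phi_0^{-1}$.

Let $U'\subset\subset U\subset\subset\Phi_0(Q)$ be smooth domains. For large $n$, the function $z_n=y_n\circ\Phi_n^{-1}$ is defined on $U$, and $z_n\to F_0x$ in $L^1(U)$. Moreover,
\[
\nabla z_n\circ\Phi_n=F_n(\Id+\beta_n)(\Id-\gamma_n)=F_n+F_n(\beta_n-\gamma_n-\beta_n\gamma_n).
\]
By (\ref{small}), $\nabla z_n=\tilde F_n+R_n$, where $\tilde F_n=F_n\circ\Phi_n^{-1}$ is bounded in $L^q(U)$ and $R_n\to0$ in $L^r(U)$. Let $\zeta_n\in W_0^{1,r}(U)$ solve $\Delta\zeta_n=\dv R_n$. The Calder\'on--Zygmund estimate gives $\zeta_n\to0$ in $W^{1,r}$. Since $\Delta(z_n-\zeta_n)=\dv\tilde F_n$, its interior version shows that $z_n-\zeta_n$ is bounded in $W^{1,q}(U')$. The weak limit is $F_0x$.

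Along a subsequence, $\nabla(z_n-\zeta_n)$ generates a Young measure $(\nu_x)$. So does $\tilde F_n$, since the difference tends to zero in measure. By \cite{KP}, a Young measure generated by the gradients of a sequence converging weakly in $W^{1,q}$ satisfies Jensen's inequality a.e.\ for each non-negative quasiconvex function of $q$-growth. Hence
\[
\frac{\mathrm d\nu}{\mathrm dx}(x_0)\geq\liminf_n\int_{U'}W(\tilde F_n)\dd x\geq\int_{U'}\int QW\dd\nu_x\dd x\geq|U'|\,QW(F_0).
\]
Letting $U'$ exhaust $\Phi_0(Q)$, which has unit volume, proves (i).

(ii) Fix a layering $(w_j)$ of cost at most $P^*(\beta)+\ep$, optimal if $\tau>0$. By (\ref{growth}), $F\in L^q$. In case (b), we have $\beta\in L^q$ and $F\in L^{p'}$. In case (a), $\nabla y\,\beta=\nabla y-F\in L^q$, so Proposition~\ref{prop:trunc}(b) applies with $H=\nabla y$. In that case we may therefore assume that the $w_j$ are bounded, at the price of arbitrarily small errors in the cost, in $\beta\in L^1$ and in $F\in L^q$.

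We laminate one plane at a time. At the $j$-th stage, write the current distortion as $\beta=s\otimes m_j+\beta''$, where $s=\av{w_j}$ and $\beta''=0$ on $A(w_j)$. Put $H=F\chi_{A(w_j)}$ and $\omega=1+|\beta''|$. Given $\delta>0$, Proposition~\ref{prop:lam} in case (a), or Proposition~\ref{prop:unbdd} in case (b), provides $S$ and $v$ with
\[
P_j(S)\leq\cP_j(w_j)+\delta,\qquad\cN(S-s,v)\leq\delta .
\]
In both cases $\|S\|_q$ is bounded independently of $\delta\leq1$. Let $\beta'=S\otimes m_j+\beta''$ and $R=\nabla v-H(S-s)\otimes m_j$. Then $\nabla(y+v)=F(\Id+\beta')+R$, so the new elastic deformation is
\[
F'=F+R(\Id-\beta'')-RS\otimes m_j .
\]
As $S\perp m_j$, we have $|RS|\leq|\nabla'v||S|$. Thus $\|F'-F\|_q\leq C\delta(1+\|S\|_q)$. After $M$ stages we reach a single-slip pair, with $F,\beta\in L^q$. Its plastic energy exceeds the cost of the layering by as little as we please, and $\int QW(F)$ has changed by as little as we please.

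It remains to pass from $QW$ to $W$ for such a pair. Let $x_0$ be an $L^q$-Lebesgue point of $(F,\beta)$, with values $(F_0,\beta_0)$, and let $B$ be the unit ball. The formula for $QW$ with $D=(\Id+\beta_0)B$ gives $\phi\in W_0^{1,\infty}(B)$ such that
\[
\int_BW(F_0+\nabla\phi(\Id-\beta_0))\dd x\leq|B|(QW(F_0)+\delta).
\]
Put $\phi_\varrho(x)=\varrho\phi((x-x_0)/\varrho)$. For all small $\varrho$ we have $\|\phi_\varrho\|_\infty\leq\delta$ and, by continuity and (\ref{growth}),
\[
\int_{B_\varrho(x_0)}W(F+\nabla\phi_\varrho(\Id-\beta))\dd x\leq\int_{B_\varrho(x_0)}(QW(F)+2\delta)\dd x .
\]
By Vitali's covering theorem, there are finitely many disjoint balls of this kind, outside which the integral of $W(F)$ is at most $\delta$. Adding the corresponding $\phi_\varrho$ to $y$ gives elastic energy at most $\int_\Omega QW(F)+\delta(1+2|\Omega|)$, and leaves $\beta$ unchanged. In all these steps, $y$ moves little in $L^\infty$, while $\beta$ moves little in $\|\cdot\|_{-1}$ and stays bounded in $L^1$. Letting the tolerances tend to zero proves (ii).

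(iii) The infima agree by (ii). A minimising sequence for $E_\nl$ is bounded in $W^{1,r_0}\times L^p$, where $1/r_0=1/p+1/q<1$, by the inequalities of H\"older and Poincar\'e. By (i), any weak limit minimises $E^*_\nl$.
\end{proof}

\begin{remark}
Since $QW\leq W$ and $P^*\leq P_\lam$, part (ii)(a) with $p=1$ contains \cite[Theorem 5.1]{AD}, again with no condition on the patches. The existence theorem of \cite{ADK} requires $W$ to be polyconvex and $2/p+1/q<1$, but it needs no upper bound on $W$. We do not know whether (i) holds when $1/p+1/q\geq1$, or whether (ii) holds for $y\notin W^{1,q}$ outside the range (b).
\end{remark}

\end{document}
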